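\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Eigenvalue asymptotics for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The regional fractional Laplacian generates the stable process whose jumps out of a domain are suppressed. We determine the asymptotics of its eigenvalues on an interval, for every order $\alpha\in(0,2)$ and both boundary conditions, in the form of an explicit quantization rule. For $\alpha<1$ we also prove a two-term Weyl law in every bounded Lipschitz domain. It needs no assumption on billiards, and its second term is proportional to the fractional perimeter.
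\end{abstract}
\maketitle

\section{Introduction}

The growth of eigenvalues is a classical question in the theory of stable processes. It is best understood for the isotropic $\alpha$-stable process killed on exit from a bounded domain $\Omega\subset\R^d$. The corresponding operator is the \emph{restricted} fractional Laplacian, that is, $A=(-\Delta)^{\alpha/2}$ with zero exterior condition. The leading term of its eigenvalues was found in \cite{BG}. For $\Omega=(0,1)$, Kwa\'snicki \cite[Theorem 1]{Kw12}, extending the case $\alpha=1$ of \cite{KKMS}, proved that
\begin{equation}\label{Kw}
\lambda_n=\Big(\pi n-\frac{(2-\alpha)\pi}{4}\Big)^\alpha+O(1/n),\qquad \alpha\in(0,2).
\end{equation}
Further terms were recently found in \cite{Zh}. In higher dimensions the second term is proportional to the area of $\partial\Omega$, see \cite{BK,FG,Iv}.

The other standard way to confine the process is to suppress the jumps which leave $\Omega$. This gives the censored and the reflected stable processes \cite{BBC,GM}, and the \emph{regional} fractional Laplacian. Much less is known about its spectrum. The eigenvalues have been studied numerically \cite{DWZ,GS}, in the limit $\alpha\to0$ \cite{TW} and, for $\alpha=1$, by formal expansions in physics (see Section \ref{sec:dis}). We know of no published proof of an analogue of \eqref{Kw}, or of a second term in any dimension.

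The regional operator differs from $A$ by a potential of size $\operatorname{dist}(x,\partial\Omega)^{-\alpha}$. Near the boundary this potential is as strong as $A$ itself. It also destroys the convolution structure on which the Wiener--Hopf analysis \cite{Kw11} behind \eqref{Kw} relies. Moreover, for $\alpha\le1$ it is of long range, and it shifts the eigenvalues by an unbounded number of gaps.

In this paper we solve the problem on the interval for all $\alpha\in(0,2)$, and obtain the second term in all dimensions for $\alpha<1$. Section \ref{sec:bac} defines the operators, and Section \ref{sec:main} states the results. Their relation to earlier work is the subject of Section \ref{sec:dis}. Sections \ref{sec:prev}--\ref{sec:dom} contain the proofs.

\section{The regional fractional Laplacian}\label{sec:bac}

Let $c=c_{d,\alpha}$ be the constant in
$$
Au(x)=c\ \mathrm{p.v.}\!\int_{\R^d}\frac{u(x)-u(y)}{|x-y|^{d+\alpha}}dy.
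$$
Functions on a subset of $\R^d$ are extended by zero, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ refer to $L^2$. The regional fractional Laplacian in a bounded Lipschitz domain $\Omega$ is generated by the form
$$
\E(u)=\frac c2\int_\Omega\int_\Omega\frac{(u(x)-u(y))^2}{|x-y|^{d+\alpha}}dxdy.
$$
For $u\in C_c^\infty(\Omega)$,
\begin{equation}\label{kappa}
\E(u)=\langle Au,u\rangle-\int_\Omega\kappa u^2,\qquad \kappa(x)=c\int_{\R^d\setminus\Omega}\frac{dy}{|x-y|^{d+\alpha}}.
\end{equation}
We use the following standard facts \cite[Sections 1.4--1.5]{Gr}. The form $\E$ is closed on $H^{\alpha/2}(\Omega)$, which is compactly embedded in $L^2(\Omega)$. For $\alpha\le1$, $C_c^\infty(\Omega)$ is dense in this space, so there is no boundary condition to choose. For $\alpha>1$, its closure consists of the functions with zero trace. For $\alpha<1$, identity \eqref{kappa} holds on all of $H^{\alpha/2}(\Omega)$, and
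\begin{equation}\label{ext}
\langle Au,u\rangle\le C\big(\E(u)+\|u\|^2\big).
\end{equation}

On the interval $I=(0,1)$ we have $\kappa=g_*V$, where
$$
V(x)=x^{-\alpha}+(1-x)^{-\alpha},\qquad g_*=\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}\pi .
$$
For $g\in[0,g_*]$, let $H_g$ be generated by the closure of the form
$$
\E_g(u)=\langle Au,u\rangle-g\int_I Vu^2=\E(u)+(g_*-g)\int_IVu^2,\qquad u\in C_c^\infty(I).
$$
Thus $H_0$ is the restricted operator and $H_{g_*}$ is the regional one, with the Dirichlet condition if $\alpha>1$. For $\alpha>1$, the Neumann operator $H^N$ is generated by $\E$ on $H^{\alpha/2}(I)$. The eigenvalues, in nondecreasing order and with multiplicities, are denoted by $\lambda_n(g)$ and $\lambda_n^N$, $n\ge1$.

\section{Main results}\label{sec:main}

\subsection{The interval}
For $g\in[0,g_*]$ put $\gamma=g^{1/\alpha}$ and
$$
m(\tau)=\left|\frac{\Gamma(\frac{1+\alpha}2+i\tau)}{\Gamma(\frac12+i\tau)}\right|^2-g,\qquad \tau\in\R.
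$$
This function is positive for $\tau\ne0$, see \eqref{M}. Define
\begin{align*}
\theta_g&=\frac\pi4-\frac1\alpha\int_0^\gamma\log m(\tau)\,d\tau-\frac1\alpha\int_\gamma^\infty\log\frac{m(\tau)}{\tau^\alpha-g}\,d\tau,\\
\Theta_g(\lambda)&=\int_0^1\Big(\big(\lambda+gV(x)\big)^{1/\alpha}-\frac{\gamma}{x(1-x)}\Big)dx+\frac{2\gamma}\alpha\log\lambda+2\theta_g .
\end{align*}

\begin{thm}\label{thm1}
Let $\alpha\in(0,2)$ and $p=\min(\alpha,1)$.

\smallskip\noindent
1) Uniformly over $g\in[0,g_*]$,
$$
\Theta_g(\lambda_n(g))=\pi n+O(n^{-p}),\qquad n\to\infty.
$$

\noindent
2) If $\alpha>1$, then
$$
\Theta_{g_*}(\lambda_n^N)+2\pi(1-1/\alpha)=\pi n+O(n^{-1}).
$$

\noindent
3) In both cases all sufficiently large eigenvalues are simple. The $n$-th normalized eigenfunction, with eigenvalue $\lambda$ and with $g=g_*$ for $H^N$, equals
$$
\pm\sqrt2\sin\Big(\frac{\pi n}2+\int_{1/2}^x(\lambda+gV)^{1/\alpha}\Big)+o(1)\quad\text{in }L^2(I).
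$$
\end{thm}

The function $\Theta_g$ is increasing and $\Theta_g'(\lambda)\sim\lambda^{1/\alpha-1}/\alpha$. Hence the theorem locates each eigenvalue with an error which is $o(1)$ and is also negligible relative to the gaps. Expanding $\Theta_{g_*}$ reveals three regimes.

\begin{cor}\label{cor1}
The eigenvalues $\lambda_n=\lambda_n(g_*)$ of the regional fractional Laplacian on $(0,1)$ satisfy
$$
\lambda_n=\begin{cases}
(\pi n)^\alpha-\dfrac{2g_*}{1-\alpha}+o(1),&\alpha<1,\\[2mm]
\pi n-\dfrac2\pi\log(\pi n)-2\theta_{g_*}+O(n^{-1}\log n),&\alpha=1,\\[2mm]
(\pi n-2\vartheta)^\alpha+\dfrac{2g_*}{\alpha-1}+O(n^{\alpha-2}),&\alpha>1,
\end{cases}
$$
where, with $g=g_*$ in the definition of $m$,
$$
\vartheta=\frac\pi4-\frac1\alpha\int_0^\infty\log\frac{m(\tau)}{\tau^\alpha}\,d\tau .
$$
The third formula holds for $\lambda_n^N$ with $\vartheta$ replaced by $\vartheta+\pi(1-1/\alpha)$.
\end{cor}

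\subsection{Lipschitz domains}
Let $\alpha<1$. Denote by $N(\lambda)$ the number of eigenvalues of the regional fractional Laplacian in $\Omega$ which are less than $\lambda$. Let $C_d$ be $(2\pi)^{-d}$ times the volume of the unit ball, and let
$$
P_\alpha(\Omega)=\int_\Omega\kappa=c\int_\Omega\int_{\R^d\setminus\Omega}\frac{dydx}{|x-y|^{d+\alpha}}
$$
be the fractional perimeter.

\begin{thm}\label{thm2}
Let $\alpha\in(0,1)$, and let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain. With $\rho=\min\big(2\alpha,\frac{1+\alpha}2\big)>\alpha$,
$$
N(\lambda)=C_d|\Omega|\lambda^{d/\alpha}+\frac d\alpha C_dP_\alpha(\Omega)\lambda^{d/\alpha-1}+O\big(\lambda^{(d-\rho)/\alpha}\big).
$$
Equivalently,
$$
\lambda_n=\Big(\frac n{C_d|\Omega|}\Big)^{\alpha/d}-\frac{P_\alpha(\Omega)}{|\Omega|}+O\big(n^{-(\rho-\alpha)/d}\big).
$$
\end{thm}

So the spectrum determines $|\Omega|$ and $P_\alpha(\Omega)$. Balls are the only minimizers of $P_\alpha$ at fixed volume \cite[Theorem 4.1]{FS}. Consequently, a Lipschitz domain in $\R^d$ with the spectrum of a ball in $\R^d$ is a ball.

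\section{A discussion}\label{sec:dis}

\subsection{On the quantization rule}
Theorem \ref{thm1} is a Bohr--Sommerfeld rule for the symbol $|\xi|^\alpha-gV(x)$. The classical action diverges logarithmically at the endpoints, and $\theta_g$ is the correction produced by the boundary layer. For $\alpha<1$, each power $V^j$ with $j<1/\alpha$ contributes an unbounded term of order $n^{1-j\alpha}$ to the action. This is why we state the rule in implicit form.

At $g=0$ the rule reduces to the formula in \eqref{Kw}. We use \eqref{Kw} in the proof, but only to number the eigenvalues. For $\alpha=1$, $H_g$ is the operator of 't Hooft's meson equation \cite{tH} with equal quark masses, and $g=g_*$ is the massless case. Expansions with a logarithmic term and an explicit constant are known in that literature at a formal level \cite{BSW,FLZ,LM}. For $\alpha=1$, therefore, what is new here is the proof.

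\subsection{On the second term in Weyl's law}
For the restricted operator in dimension $d\ge2$, the second term is known for the heat trace \cite{BK} and for sums of eigenvalues \cite{FG}. For the counting function it is known under a non-periodicity condition on billiards \cite{Iv}. Removing this condition and finding asymptotics of individual eigenvalues are listed as open problems in \cite{Zh}.

Theorem \ref{thm2} does both for the regional operator with $\alpha<1$. This is possible because the nonlocal term dominates the surface term. The theorem says nothing new about the restricted operator. The regional case $d\ge2$, $\alpha\ge1$ also remains open.

\subsection{On the methods}
Gluing half-line eigenfunctions is the approach of \cite{KKMS,Kw12}. The Mellin transform is known to reduce self-similar generators to first order difference equations, and this has been developed in great generality in \cite{PS,PSa}. Here we need the precise long range oscillation of the solution, uniformly in $g$, and we derive it directly. The identity in Section \ref{sec:shape} is of the Pohozaev type, cf. \cite{DFW}.

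The proof of Theorem \ref{thm2} combines Courant's method of cubes, the localization formula of \cite{LY}, and bracketing by fractional powers of the Dirichlet and Neumann Laplacians. For the latter see \cite{CS,Na,KW}.

\section{The proofs preview}\label{sec:prev}

Near an endpoint, the eigenvalue problem for $H_g$ is modelled by the equation
\begin{equation}\label{half}
AF=(1+gX^{-\alpha})F,\qquad X>0,
\end{equation}
for a function $F$ which vanishes on the negative axis. Power functions satisfy $(A-gX^{-\alpha})X_+^z=M(z)X^{z-\alpha}$ for $X>0$ and $-1<\Re z<\alpha$, where (cf. \cite[Section 5]{BBC})
\begin{equation}\label{M}
\begin{aligned}
M(z)&=g_*-g+c\int_0^1\frac{(1-t^z)(1-t^{\alpha-1-z})}{(1-t)^{1+\alpha}}dt\\
&=\frac1\pi\Gamma(1+z)\Gamma(\alpha-z)\sin\pi\Big(\frac\alpha2-z\Big)-g.
\end{aligned}
\end{equation}
With $z_0=(\alpha-1)/2$ we have $M(z_0+i\tau)=m(\tau)$, and on this line the numerator in the integral is $|1-t^z|^2$. Hence $m>0$ on $\R$, except that $m(0)=0$ when $\alpha=1$ and $g=g_*$.

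The Mellin transform turns \eqref{half} into a scalar boundary value problem in a strip, which is solved by a Cauchy type integral. The solution $F$ splits into a wave with an explicit phase and an integrable residual. We deform its phase to account for the second endpoint, and test the eigenvalue equation against the result. This shows that $\Theta_g(\lambda)$ is close to $\pi\Z$ for every large eigenvalue $\lambda$, uniformly in $g$. The integer cannot change as $g$ varies, so it can be read off at $g=0$.

Below, $\lesssim$ and $O(\cdot)$ hide constants independent of $\lambda$ and $g$, unless stated otherwise. They may depend on the order of a derivative. We always write $\mu=\lambda^{1/\alpha}$.

\section{Proof of Theorem \ref{thm1}}\label{sec:int}

By Stirling's formula, $m$ extends holomorphically to the sector $|\arg\tau|<\pi/3$ for large $|\tau|$, and there
\begin{equation}\label{stir}
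m(\tau)=(\tau^\alpha-g)\big(1+O(\tau^{-2})\big).
\end{equation}
For $\tau\ge\gamma$ and $X>0$ define $\tau_X=(X^\alpha+g)^{1/\alpha}$ and
\begin{align*}
\Phi_0(\tau)&=\frac1\alpha\int_0^\tau\log m(s)\,ds+\frac1\alpha\int_\tau^\infty\log\frac{m(s)}{s^\alpha-g}\,ds,\\
\varphi(X)&=\frac\pi4+\tau_X\log X-\Phi_0(\tau_X).
\end{align*}
Since $\Phi_0'(\tau)=\frac1\alpha\log(\tau^\alpha-g)$, we have $\varphi'(X)=(1+gX^{-\alpha})^{1/\alpha}$. Also, $\varphi(X)-\gamma\log X\to\theta_g$ as $X\to0$. Therefore
\begin{equation}\label{phi}
\varphi(X)=\theta_g+\gamma\log X+\int_0^X\Big(\varphi'(y)-\frac\gamma y\Big)dy,
\end{equation}
and, by the symmetry of $V$,
\begin{equation}\label{Th}
\Theta_g(\lambda)=2\varphi(\mu/2)+2\int_0^{1/2}\Big((\lambda+gV)^{1/\alpha}-(\lambda+gx^{-\alpha})^{1/\alpha}\Big)dx.
\end{equation}
By dominated convergence, \eqref{Th} is continuous in $(g,\lambda)\in[0,g_*]\times(0,\infty)$. It also shows that $\Theta_g(\lambda)\sim\mu$ uniformly in $g$.

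We treat two cases together. \emph{Case D} is the operator $H_g$ with $g\in[0,g_*)$, and then $\Theta=\Theta_g$. \emph{Case N} is the operator $H^N$, so that $\alpha>1$ and $g=g_*$. In this case we add $\pi(1-1/\alpha)$ to $\varphi$ and subtract it from $\Phi_0$, and we put $\Theta=\Theta_{g_*}+2\pi(1-1/\alpha)$.

\subsection{The key lemmas}
Parity refers to reflection about $x=1/2$, which commutes with all our operators. Let
$$
k(x)=(\lambda+gV(x))^{1/\alpha},\qquad T(x)=\int_{1/2}^xk(y)\,dy.
$$
Fix a smooth $\chi$ such that $\chi=1$ on $(-\infty,\frac13]$ and $\chi(x)+\chi(1-x)=1$. Then $\chi'$ is even and $T$ is odd.

\begin{lem}\label{lem:test}
In Cases D and N, for every large $\lambda$ there is a function $u$ in the form domain such that
$$
\E_g(u,w)-\lambda\langle u,w\rangle=\langle r,w\rangle
$$
for all $w$ in the form domain, where, uniformly on $I$,
$$
r=-\alpha\mu^{\alpha-1}\Big(\chi'\cos\big(\tfrac12\Theta(\lambda)+T\big)+O(\mu^{-p})\Big).
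$$
\end{lem}

\begin{lem}\label{lem:shape}
Let $\psi$ be a real normalized eigenfunction of $H_g$, $g\in[0,g_*]$, or of $H^N$, with eigenvalue $\lambda$. If $\psi$ is even, then $\min_\pm\|\psi\pm\sqrt2\cos T\|\to0$ as $\lambda\to\infty$, uniformly in $g$. If $\psi$ is odd, the same holds with $\sin T$.
\end{lem}

Let us deduce the theorem. Taking $w=\psi$ in Lemma \ref{lem:test} gives
$$
\big\langle\psi,\chi'\cos(\tfrac12\Theta+T)\big\rangle=O(\mu^{-p}).
$$
For even $\psi$ the left side equals $\cos(\Theta/2)\langle\psi,\chi'\cos T\rangle$. By Lemma \ref{lem:shape}, the modulus of the last factor tends to $1/\sqrt2$. The odd case is similar. Thus, in Cases D and N,
\begin{equation}\label{mod}
\Theta(\lambda)\in\begin{cases}\pi+2\pi\Z+O(\mu^{-p}),&\psi\text{ even},\\ 2\pi\Z+O(\mu^{-p}),&\psi\text{ odd}.\end{cases}
\end{equation}

Next, $g\mapsto\lambda_n(g)$ is continuous on $[0,g_*]$. Indeed, by the min--max principle over subspaces of $C_c^\infty(I)$, it is nonincreasing and upper semicontinuous, hence left continuous. Right continuity follows from $\E_{g'}\ge\frac{g_*-g'}{g_*-g}\E_g$ for $g<g'<g_*$. The same argument applies within each parity class, so \eqref{mod} extends to $H_{g_*}$.

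Since $\lambda_n(g)\ge\lambda_n(g_*)\to\infty$, for large $n$ the continuous function $g\mapsto\Theta_g(\lambda_n(g))$ stays within $\pi/4$ of $\pi\Z$. It therefore stays near a single multiple of $\pi$, which we identify at $g=0$. By Stirling's formula,
$$
\frac d{da}\int_0^R\log|\Gamma(a+i\tau)|^2d\tau=2\Im\log\Gamma(a+iR)=2R\log R-2R+\pi(a-\tfrac12)+O(1/R).
$$
Integration over $a\in[\frac12,\frac{1+\alpha}2]$ gives $\int_0^\infty\log(m/\tau^\alpha)d\tau=\pi\alpha^2/8$ for $g=0$. Hence $\Theta_0(\lambda)=\mu+(2-\alpha)\pi/4$, and by \eqref{Kw} the multiple is $\pi n$. As $\Theta_g(\lambda)\sim\mu$, assertion 1) follows. It implies that large eigenvalues are simple. By \eqref{mod}, the $n$-th eigenfunction is even for odd $n$ and odd for even $n$, and Lemma \ref{lem:shape} gives 3) for $H_g$.

Now let $\alpha>1$. In each parity class, the form domain of $H_{g_*}$ has codimension one in that of $H^N$, so the eigenvalues interlace. Suppose that $\lambda_n(g_*)$, with $n$ large, is the $j$-th eigenvalue in its class. Let $\lambda_n'$ be the $j$-th eigenvalue of $H^N$ in that class. Then $\lambda_{n-2}(g_*)\le\lambda'_n\le\lambda_n(g_*)$, so
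$$
\pi(n-2)+2\pi(1-1/\alpha)-o(1)\le\Theta(\lambda_n')\le\pi n+2\pi(1-1/\alpha)+o(1).
$$
By \eqref{mod}, $\Theta(\lambda'_n)\in\pi n+2\pi\Z+O(1/n)$. Since $0<2\pi(1-1/\alpha)<\pi$, we get $\Theta(\lambda_n')=\pi n+O(1/n)$. For large $n_0$ the numbers $\lambda'_n$, $n\ge n_0$, increase and account for all but $n_0-1$ eigenvalues of $H^N$. Hence $\lambda'_n=\lambda_n^N$ for large $n$. This proves 2), and 3) follows as before.

\subsection{Equation \eqref{half}}

\begin{lem}\label{lem:F}
In Cases D and N, equation \eqref{half} has a real solution $F\in C^\infty(0,\infty)$ with the following properties.

\smallskip\noindent
a) $|F(X)|\lesssim X^{-1/2}$ for $X\le1$. Moreover, $F=\Im(be^{i\varphi})+G$, where $b$ is smooth and supported in $[1,\infty)$, and for some $\beta>1$ independent of $g$,
$$
\big|\partial^j\big(b-(\varphi')^{(1-\alpha)/2}\big)\big|\lesssim X^{-1-j},\qquad|G^{(j)}|\lesssim X^{-\beta-j},\qquad X\ge1,\ j\ge0.
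$$

\noindent
b) In Case D, $F^{(j)}=O(X^{\sigma-j})$ as $X\to0$ for all $j\ge0$ and some $\sigma>z_0$. In Case N the same holds for $F-F(0+)$ with some $\sigma\in(\alpha-1,1)$. Here $\sigma$ and the constants may depend on $g$.
\end{lem}

\begin{proof}
\emph{Step 1: the difference equation.} Let
$$
L(\tau)=\frac1\alpha\int_0^\tau\log m(s)\,ds,\qquad K(s)=\frac{\pi}{2\alpha\cosh^2(\pi s/\alpha)},
$$
and define
$$
\Phi(\zeta)=\int_\R K(\zeta-s)L(s)\,ds,\qquad |\Im\zeta|<\alpha/2.
$$
The kernel $K$ is even and has unit integral. In both cases $m>0$ on $\R$, so $L$ is holomorphic in a strip $|\Im\tau|<\delta$, with a small $\delta>0$ depending on $g$. Shifting the path extends $\Phi$ to $|\Im\zeta|<\alpha/2+\delta$.

The kernel has period $i\alpha$, and $K(s\pm i\alpha/2)=-\alpha/(2\pi s^2)+O(1)$ near $s=0$. The Sokhotski--Plemelj formula therefore gives
$$
\Phi(\tau+i\alpha/2)-\Phi(\tau-i\alpha/2)=i\alpha L'(\tau)=i\log m(\tau).
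$$
Hence the function $f(-\frac12+i\zeta)=e^{-i\Phi(\zeta)}$ satisfies
\begin{equation}\label{dif}
f(z-\alpha)=M(z)f(z).
\end{equation}
This identity extends $f$ holomorphically to $-1-\alpha<\Re z<z_0+\delta$. Since $\Phi$ is odd and real on $\R$, we have $f(\bar z)=\overline{f(z)}$.

Choose $\beta\in(1,1+\alpha)$ so that $|-\beta+j\alpha+\frac12|<\alpha/2$ for some integer $j\ge0$. The bound $|L(\tau)|\lesssim1+\tau^2$ is uniform in $g$. So, by \eqref{dif}, $f$ is bounded uniformly in $g$ on compact parts of the lines $\Re z=-\frac12$ and $\Re z=-\beta$.

\smallskip
\emph{Step 2: behaviour at infinity.} Let $\Re\zeta$ be near a large number $R$. In the integral for $\Phi$, move the part $R/2<\Re s<3R/2$ of the path to the line $\Im s=\Im\zeta$. The poles of $K(\zeta-s)$ lie on the line $\Re s=\Re\zeta$, so this continues $\Phi$ to large $\zeta$ in a narrow sector around $\R_+$.

The rest of the path contributes an exponentially small amount. On the moved part, $L''=O(1/R)$ by \eqref{stir}. Taylor's formula and the evenness of $K$ give $\Phi=L+O(1/\zeta)$. By \eqref{stir} again, $\Phi=\Phi_0+O(1/\zeta)$, where $\Phi_0$ is taken without the modification of Case N. Put $\zeta=\tau-i(\sigma+\frac12)$ and use Cauchy's estimates. For large $\tau>0$ and bounded $\sigma$ we obtain
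\begin{equation}\label{fas}
f(\sigma+i\tau)=e^{-i\Phi_0(\tau)}(\tau^\alpha-g)^{-(\sigma+1/2)/\alpha}\big(1+e(\tau)\big),\qquad|e^{(j)}(\tau)|\lesssim\tau^{-1-j}.
\end{equation}

\smallskip
\emph{Step 3: the modification in Case N.} Here $g=g_*$ and $z_0>0$. For $z=\sigma+i\tau$ with $0\le\sigma\le\alpha-1$, the real part of the numerator in \eqref{M} is
$$
1+t^{\alpha-1}-(t^\sigma+t^{\alpha-1-\sigma})\cos(\tau\log t)\ge(1-t^\sigma)(1-t^{\alpha-1-\sigma})\ge0.
$$
So the only zeros of $M$ in this strip are $0$ and $\alpha-1$, and differentiating \eqref{M} shows that they are simple. Since $|M(z)|\to\infty$ as $|\Im z|\to\infty$, \eqref{dif} extends $f$ to $\Re z<\alpha-1+\delta$, after decreasing $\delta$, with at most a simple pole at $\alpha-1$. Also, $f(-\alpha)=M(0)f(0)=0$.

We replace $f$ by
$$
f(z)\,\frac{\sin\big(\pi(z+1-\alpha)/\alpha\big)}{\sin(\pi z/\alpha)}.
$$
The new factor has period $\alpha$, so \eqref{dif} is preserved. The new function is holomorphic in $-1-\alpha<\Re z<\alpha-1+\delta$, apart from at most a simple pole at $0$. The factor tends exponentially fast to $e^{i\pi(1-1/\alpha)}$ as $\Im z\to+\infty$. Thus \eqref{fas} holds with the modified $\Phi_0$.

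\smallskip
\emph{Step 4: inversion.} Define, as a Fourier transform of a tempered function in the variable $\log X$,
\begin{equation}\label{F}
F(X)=\frac1{2\sqrt{2\pi}}\int_\R f(\sigma+i\tau)X^{\sigma+i\tau}d\tau,\qquad\sigma=-\tfrac12.
\end{equation}
By \eqref{fas} and Cauchy's theorem, $\sigma$ can be moved within the strip of holomorphy. In Case N, crossing $0$ subtracts a constant.

For large $\tau>0$ the phase in \eqref{F} is $\Psi(\tau)=\tau\log X-\Phi_0(\tau)$. Its only critical point is $\tau_X$. If $X$ is bounded, or if $\tau/X\notin[\frac12,2]$, then $|\Psi'|\gtrsim1$ for large $\tau$. Also, $|\Psi^{(j)}|\lesssim\tau^{1-j}$ for $j\ge2$. Each integration by parts in these regions gains a factor $1/\tau$. Negative $\tau$ are handled by conjugation.

For bounded $X$ this gives $(X\partial_X)^jF=O(X^\sigma)$. Taking $\sigma=-\frac12$ proves the first bound in a). Taking $\sigma$ slightly greater than $z_0$, or than $\alpha-1$ in Case N, proves b).

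For large $X$ take $\sigma=-\beta$, and let $\eta_0\in C_c^\infty((\frac14,4))$ equal $1$ on $[\frac12,2]$. By the same argument, the part of \eqref{F} cut off by $1-\eta_0(|\tau|/X)$ obeys the bounds required of $G$. In the remaining part substitute $\tau=Xy$ and put $\eps=gX^{-\alpha}$. Then
$$
\Psi(Xy)=\Psi(\tau_X)-\frac X\alpha\int_{y_*}^y\log(v^\alpha-\eps)\,dv,\qquad y_*=(1+\eps)^{1/\alpha}=\varphi'(X).
$$
By \eqref{fas}, the contribution of $\tau>0$ to the integral in \eqref{F} equals
$$
X^{1/2}\int\eta_0(y)(y^\alpha-\eps)^{-(\sigma+1/2)/\alpha}\big(1+e(Xy)\big)e^{i\Psi(Xy)}dy.
$$
The critical point $y_*$ is nondegenerate, with second derivative $-Xy_*^{\alpha-1}$, and the phase depends smoothly on $\eps$. The Morse lemma with parameters and the method of stationary phase show that this integral is
$$
\sqrt{2\pi}\,b(X)e^{i(\Psi(\tau_X)-\pi/4)},
$$
where $b-y_*^{(1-\alpha)/2}$ has $j$-th derivative $O(X^{-1-j})$. We have $\Psi(\tau_X)+\pi/4=\varphi(X)$. Adding the conjugate contribution and cutting $b$ off for bounded $X$ proves a).

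\smallskip
\emph{Step 5: the equation.} Let $v\in C_c^\infty(0,\infty)$ and $\widetilde v(z)=\int_0^\infty X^zv\,dX$. The function $X^{1/2}Av$ is a Schwartz function of $\log X$, so it can be paired with \eqref{F}. Put $z=-\frac12+i\tau$. By \eqref{M} and \eqref{dif},
$$
2\sqrt{2\pi}\,\big\langle F,(A-gX^{-\alpha})v\big\rangle=\int f(z)M(z)\widetilde v(z-\alpha)\,d\tau=\int f(z-\alpha)\widetilde v(z-\alpha)\,d\tau .
$$
Shifting the line by $\alpha$ turns the last integral into $2\sqrt{2\pi}\langle F,v\rangle$. This is \eqref{half}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:test}}
We need a WKB expansion with a remainder which is uniform up to the boundary layer.

\begin{lem}\label{lem:wkb}
Let $\nu\ge1$ and $r_0\ge1/\nu$. Suppose that $k=S'$ satisfies $k\ge\nu$ and $|k^{(j)}|\lesssim\nu x^{-j}$ for $x\ge r_0/8$ and all $j\ge0$, and put $a=(k/\nu)^{(1-\alpha)/2}$. Let $B$ be smooth and supported in $[r_0,\infty)$, with $|B^{(j)}|\lesssim x^{q-j}$. Assume that $q=0$, or that $q=2$ and $B$ has compact support. Then for $x>0$,
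$$
(A-k^\alpha)(Bae^{iS})=-i\alpha k^{\alpha-1}B'ae^{iS}+R,
$$
where
$$
|R(x)|\lesssim\nu^{\alpha-2}\Big((r_0+x)^{q-2}+r_0^{q-2}(1+x/r_0)^{-1-\alpha}\Big).
$$
\end{lem}

\begin{proof}
Split $B$ smoothly into pieces supported in $[r/2,2r]$, where $r=2^jr_0$, $j\ge0$. Put $x=ry$ and $h=1/(\nu r)\le1$. A piece of $Bae^{iS}$ has the form $r^qv(y)e^{i\Sigma(y)/h}$. Here $v$ is bounded in $C_c^\infty([\frac12,2])$, and $\Sigma'=k/\nu$ takes values in a fixed interval $[1,C]$ and has bounded derivatives. Also, $A=\nu^\alpha|hD|^\alpha$ with $D=-i\partial_y$.

Write $|\xi|^\alpha=p_1+p_2$, where $p_1\in C_c^\infty(0,\infty)$ and $p_2$ vanishes near $[1,C]$. Integration by parts in the Fourier transform gives $p_2(hD)(ve^{i\Sigma/h})=O(h^N)$ for every $N$. Expanding the convolution with the Schwartz kernel of $p_1(hD)$ in $h$ gives
$$
p_1(hD)(ve^{i\Sigma/h})=\Big(p_1(\Sigma')v-ih\big(p_1'(\Sigma')v'+\tfrac12p_1''(\Sigma')\Sigma''v\big)\Big)e^{i\Sigma/h}+O(h^2).
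$$
The choice of $a$ makes the terms with $a'$ and $\Sigma''$ cancel. So the piece contributes $O(\nu^{\alpha-2}r^{q-2})$ to $R$.

For $y\notin[\frac14,4]$ the kernel of $A$ is smooth on the support of $v$. Integration by parts improves the contribution there to $O(r^{q-\alpha}h^N(1+y)^{-1-\alpha})$. Summing over $r$ with $N$ large proves the claim.
\end{proof}

\emph{The test function.} Put $\nu^\alpha=\lambda+g$ and $F_\nu(x)=F(\nu x)$. Let $U\ge0$ be $g((1-x)^{-\alpha}-1)$ multiplied by a fixed smooth cutoff, which equals $1$ on $[0,\frac23]$ and $0$ on $[\frac34,\infty)$. Note that $U(x)\lesssim x$. For $t\in[0,1]$ define
$$
k_t=(\nu^\alpha+gx^{-\alpha}+tU)^{1/\alpha},\qquad a_t=(k_t/\nu)^{(1-\alpha)/2},\qquad S_t(x)=\varphi(\nu x)+\int_0^x(k_t-k_0).
$$
Then $S_t'=k_t$, and Lemma \ref{lem:wkb} applies to $S_t$. Moreover, $k_1=k$ on $(0,\frac23]$. By \eqref{phi},
\begin{equation}\label{S1}
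S_1(\tfrac12)=\tfrac12\Theta(\lambda)+\gamma\log(\nu/\mu)=\tfrac12\Theta(\lambda)+O(\mu^{-\alpha}).
\end{equation}
Let $\eta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
$$
Y_t=\eta(\nu x)a_te^{iS_t},\qquad W_t=-i\alpha k_t^{\alpha-1}\chi'a_te^{iS_t},\qquad P_t=A-k_t^\alpha,
$$
and
$$
u=\chi\big(F_\nu+\Im(Y_1-Y_0)\big).
$$
Since $u$ is supported in $[0,\frac23]$, the function $r:=(A-gV-\lambda)u$ equals $P_1u$ on $I$. Thus
\begin{equation}\label{r}
r=P_0(\chi F_\nu)-U\chi\,(F_\nu-\Im Y_0)+\Im\big(P_1(\chi Y_1)-P_0(\chi Y_0)\big).
\end{equation}
We estimate the three terms uniformly on $I$.

\smallskip
\emph{The first term.} By \eqref{half}, $P_0F_\nu=0$ on $(0,\infty)$, so $P_0(\chi F_\nu)=[A,\chi]F_\nu$. We use the decomposition in Lemma \ref{lem:F}a). With $G_\nu(x)=G(\nu x)$,
$$
[A,\chi]G_\nu(x)=c\ \mathrm{p.v.}\!\int\frac{(\chi(x)-\chi(y))G_\nu(y)}{|x-y|^{1+\alpha}}dy .
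$$
The region $|x-y|>\frac1{12}$ contributes $O(\int|G_\nu|)=O(1/\nu)$. The other region contributes only if $x>\frac14$, and then $y>\frac16$. There $G_\nu$ and $G_\nu'$ are $O(\nu^{-\beta})$, so this contribution is $O(\nu^{-\beta})$.

The oscillating part of $F_\nu$ is the imaginary part of $v=Ba_0e^{iS_0}$, where $B=b(\nu x)/a_0$. We have $B=1+O(1/\nu)$ on the support of $\chi'$. Write
$$
[A,\chi]v=(1-\chi)Av-A\big((1-\chi)v\big).
$$
Apply Lemma \ref{lem:wkb} with $q=0$ to both terms. For the first take $r_0=1/\nu$ and note that only $x\ge\frac13$ matters. For the second take $r_0=\frac13$. The result is $BW_0+O(\nu^{\alpha-2}+\nu^{-1})$. Hence
\begin{equation}\label{t1}
P_0(\chi F_\nu)=\Im W_0+O(\nu^{\alpha-2}+\nu^{-1}).
\end{equation}

\smallskip
\emph{The second term.} By Lemma \ref{lem:F}a), $|F_\nu-\Im Y_0|\lesssim1/(\nu x)$ for all $x>0$. Since $U\lesssim x$, this term is $O(1/\nu)$.

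\smallskip
\emph{The third term.} We have $\partial_t(a_te^{iS_t})=\ell_ta_te^{iS_t}$, where
$$
\ell_t(x)=\frac i\alpha\int_0^xUk_t^{1-\alpha}dy+\frac{1-\alpha}{2\alpha}Uk_t^{-\alpha}.
$$
For $1/\nu\le x\le1$,
$$
|\ell_t^{(j)}|\lesssim\nu^{1-\alpha}x^{2-j},\qquad\ell_t'=\frac i\alpha Uk_t^{1-\alpha}+O(\nu^{-\alpha}).
$$
Here the part of the integral over $y<1/\nu$ is $O(\nu^{-1-\alpha})$, because $\nu\le k_t\lesssim1/y$ there. Apply Lemma \ref{lem:wkb} with $q=2$, $r_0=1/\nu$ and $B=\nu^{\alpha-1}\chi\,\eta(\nu\cdot)\ell_t$. It gives
$$
\partial_t\big(P_t(\chi Y_t)\big)=-U\chi Y_t-i\alpha k_t^{\alpha-1}\big(\chi\,\eta(\nu\cdot)\ell_t\big)'a_te^{iS_t}+O(1/\nu).
$$
The term with $\ell_t'$ cancels $-U\chi Y_t$ up to $O(1/\nu)$. The term with $\eta'$ is $O(1/\nu)$, since $\ell_t=O(\nu^{-1-\alpha})$ on its support. The term with $\chi'$ equals $\ell_tW_t=\partial_tW_t+O(1/\nu)$. Integrating over $t$, we get
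\begin{equation}\label{t3}
P_1(\chi Y_1)-P_0(\chi Y_0)=W_1-W_0+O(1/\nu).
\end{equation}

\smallskip
By \eqref{r}--\eqref{t3}, $r=\Im W_1+O(\mu^{\alpha-1-p})$. On the support of $\chi'$ we have $k_1^{\alpha-1}a_1=\mu^{\alpha-1}(1+O(\mu^{-\alpha}))$ and $S_1=S_1(\frac12)+T$. Together with \eqref{S1}, this is the claimed formula for $r$.

\smallskip
\emph{The boundary condition.} Now fix $\lambda$ and $g$. In Case D, split $\chi F_\nu$ into smooth dyadic pieces at scales $s\to0$. By Lemma \ref{lem:F}b), their form norms are $O(s^{\sigma-z_0})$, which is summable. So $u$ is in the form domain. The identity of the lemma holds for $w\in C_c^\infty(I)$ and extends by density.

In Case N the same argument applies to $u-F(0+)\chi$. Hence $u\in H^{\alpha/2}(I)$, and the identity holds whenever $w(0)=w(1)=0$. Let $w_\eps=\chi(\cdot/\eps)$. It remains to show that the difference of the two sides tends to zero for $w=w_\eps$ and $w=w_\eps(1-\cdot)$ as $\eps\to0$. The second case is clear, since $u$ vanishes near $1$.

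In the first case, Lemma \ref{lem:F}b) gives $|u(x)-u(y)|\le C|x-y|\max(x,y)^{\sigma-1}$. By scaling,
$$
|\E(u,w_\eps)|\le C\eps^{\sigma+1-\alpha}\int_0^\infty\!\!\int_0^\infty\frac{\max(x,y)^{\sigma-1}|\chi(x)-\chi(y)|}{|x-y|^\alpha}dxdy.
$$
The integral is finite and the bound tends to zero, because $\alpha-1<\sigma<1$. The terms $\langle u,w_\eps\rangle$ and $\langle r,w_\eps\rangle$ are $O(\eps)$. \qed

\subsection{Proof of Lemma \ref{lem:shape}}\label{sec:shape}

\emph{Step 1: the mass equidistributes.} Let $w\in C_c^\infty(I)$. Define $Z$ by $Z(0)=0$ and $Z'=w-\int w$. Then $Z(1)=0$, and $Z$ is linear near both endpoints. Its flow $\Pi_t$ acts on the form domain by composition, and the action is strongly continuous. After a change of variables, the forms
$$
Q_t(u,v)=(\E_g-\lambda)(u\circ\Pi_t^{-1},v\circ\Pi_t^{-1})
$$
differ from $Q_0$ by bounded weights which are smooth in $t$. So they are differentiable in $t$ in norm.

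The eigenvalue equation gives $Q_t(\psi,\psi\circ\Pi_t)=0=Q_0(\psi,\psi\circ\Pi_t)$. Dividing the difference by $t$ and letting $t\to0$, we get
\begin{multline*}
\frac c2\iint\frac{(\psi(x)-\psi(y))^2}{|x-y|^{1+\alpha}}\Big(Z'(x)+Z'(y)-(1+\alpha)\frac{Z(x)-Z(y)}{x-y}\Big)dxdy\\
+(g_*-g)\int(ZV)'\psi^2=\lambda\int Z'\psi^2 .
\end{multline*}
The expression in the large brackets is $\frac{1-\alpha}2(Z'(x)+Z'(y))+O(|x-y|^2)$, and $(ZV)'=(1-\alpha)Z'V+O(1)$. Therefore $(1-\alpha)\mathcal B=\lambda\int Z'\psi^2+O(1)$, where
$$
\mathcal B=\frac c4\iint\frac{(\psi(x)-\psi(y))^2}{|x-y|^{1+\alpha}}\big(Z'(x)+Z'(y)\big)dxdy+(g_*-g)\int Z'V\psi^2 .
$$
On the other hand, testing the eigenvalue equation against $Z'\psi$ gives
$$
\lambda\int Z'\psi^2=\mathcal B+\frac c4\iint\frac{(Z'(x)-Z'(y))(\psi(x)^2-\psi(y)^2)}{|x-y|^{1+\alpha}}dxdy.
$$
By the Cauchy--Schwarz inequality, the last term is $O(\E(\psi)^{1/2})=O(\lambda^{1/2})$. Eliminating $\mathcal B$ yields $\int w\psi^2=\int w+O(\lambda^{-1/2})$. Consequently, for every interval $J\subset I$,
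\begin{equation}\label{que}
\int_J\psi^2\to|J|,\qquad\lambda\to\infty.
\end{equation}

\smallskip
\emph{Step 2: the frequency concentrates.} Fix a compact interval $J\subset I$ centered at $\frac12$. Take $\chi_0,\chi_1\in C_c^\infty(I)$ with $\chi_0=1$ on $J$ and $\chi_1=1$ near the support of $\chi_0$. The function $v=\chi_1\psi$ satisfies
\begin{equation}\label{v}
(A-\lambda-gV)v=[A,\chi_1]\psi\quad\text{on }\R.
\end{equation}
We have
$$
\big||\xi|^\alpha-|\xi'|^\alpha\big|\lesssim(1+|\xi|)^{\alpha-p}(1+|\xi-\xi'|)^2.
$$
By Young's inequality, the right side of \eqref{v} is bounded in $H^{p-\alpha}(\R)$. Hence $(1+|\xi|)^{p-\alpha}(|\xi|^\alpha-\lambda)\widehat v$ is bounded in $L^2$.

Let $h=1/\mu$ and $D=-i\partial_x$. Let $\varrho\in C_c^\infty((\frac12,2))$ be real and equal to $1$ near $1$, and put $v_+=\varrho(hD)v$. The last bound implies
\begin{equation}\label{vp}
\|v-2\Re v_+\|\lesssim\mu^{-p}.
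\end{equation}

\smallskip
\emph{Step 3: reduction to first order.} The symbol
$$
e(x,\xi)=\chi_0(x)\varrho(\xi)\frac{\xi-hk(x)}{\xi^\alpha-(hk(x))^\alpha}
$$
is bounded in $C_c^\infty(\R^2)$. Apply the operator $e(x,hD)$, in the left quantization, to \eqref{v} divided by $\lambda$.

The right side of \eqref{v} is bounded in $H^{-1}(\R)$. Near the support of $\chi_0$ it equals $-A((1-\chi_1)\psi)$, and so has bounded derivatives of all orders. Since $e$ vanishes for $\xi<\frac12$, its image is $O(h^N)$ for every $N$.

On the left side, $V$ can be replaced by a function in $C_c^\infty(I)$ which agrees with it on the support of $\chi_1$. Composition with $|hD|^\alpha-1$ multiplies the symbol exactly. Composition with $gV/\lambda$ does so up to an operator of norm $O(h/\lambda)$, see \cite[Chapter 4]{Zw}. We conclude that
$$
\|(D-k)v_+\|_{L^2(J)}\lesssim1/\lambda.
$$
Solving this differential equation gives $v_+=c_0e^{iT}+O(1/\lambda)$ on $J$, with a bounded constant $c_0$.

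Let $\psi$ be even. By \eqref{vp}, after taking even parts, $\psi=c_1\cos T+o(1)$ in $L^2(J)$ with $c_1$ real. Since $\int_J\cos^2T\to|J|/2$, \eqref{que} gives $c_1^2\to2$. It also shows that the mass of $\psi$ outside $J$ tends to $1-|J|$. Letting $J$ increase to $I$ completes the proof. The odd case is identical. \qed

\subsection{Proof of Corollary \ref{cor1}}
Let $g=g_*$. For $\alpha=1$ we have $V=1/(x(1-x))$ and $\gamma=g=1/\pi$. So $\Theta_g(\lambda)=\lambda+\frac2\pi\log\lambda+2\theta_g$, and the claim follows by inversion.

For $\alpha\ne1$ we use \eqref{Th} and $\varphi'(X)=1+\frac g\alpha X^{-\alpha}+O(X^{-2\alpha})$. The integral in \eqref{Th} equals
$$
\frac g\alpha\mu^{1-\alpha}\int_0^{1/2}(1-x)^{-\alpha}dx,
$$
up to $o(\mu^{1-\alpha})$ if $\alpha<1$, and up to $O(\mu^{-\alpha})$ if $\alpha>1$. If $\alpha>1$, then $\tau_X=X+O(X^{1-\alpha})$, and the definition of $\varphi$, without the modification of Case N, gives $\varphi(X)-X\to\vartheta$. Therefore
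$$
\Theta_g(\lambda)=\mu+\frac{2g}{\alpha(1-\alpha)}\mu^{1-\alpha}+\begin{cases}o(\mu^{1-\alpha}),&\alpha<1,\\2\vartheta+O(\mu^{-\alpha}),&\alpha>1.\end{cases}
$$
It remains to substitute this in Theorem \ref{thm1}, solve for $\mu$ and take the power $\alpha$. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:dom}

In this section constants may depend on $\Omega$. Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. By \eqref{kappa}, $\kappa\lesssim\delta^{-\alpha}$ and $|\nabla\kappa|\lesssim\delta^{-1-\alpha}$. Since $\Omega$ is Lipschitz, the set $\{\delta<s\}$ has measure $O(sR^{d-1})$ in any ball of radius $R\ge s$. In particular, $\delta^{-\rho}$ is integrable over $\Omega$, as $\rho<1$.

\subsection{Bracketing}
Take a Whitney decomposition of $\Omega$ into dyadic cubes, and keep those with side $r\ge1/\mu$. Their union $\Omega'$ contains $\{\delta>K/\mu\}$ for a constant $K$, and $\delta\asymp r$ on each of them. Divide each into equal cubes $Q$ with side
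$$
\ell\asymp r(\mu r)^{-(1-\alpha)/2}.
$$
Put $\eps(x)=(\mu\delta(x))^{-(1+\alpha)/2}$. On each $Q$,
\begin{equation}\label{cube}
(\mu\ell)^{-1}\asymp\eps\lesssim1,\qquad\kappa\lesssim\lambda,\qquad\sup_Q\kappa-\inf_Q\kappa\lesssim\lambda\eps.
\end{equation}

Imposing Neumann conditions on the faces of the cubes decreases $-\Delta$, and imposing Dirichlet conditions increases it. The power $\alpha/2$ preserves inequalities between nonnegative self-adjoint operators (the L\"owner--Heinz theorem). Hence, for $u$ supported in the union of the cubes,
\begin{equation}\label{br}
\sum_Q\big\|(-\Delta^N_Q)^{\alpha/4}u|_Q\big\|^2\le\langle Au,u\rangle\le\sum_Q\big\|(-\Delta_Q^D)^{\alpha/4}u|_Q\big\|^2 .
\end{equation}
Let $N_Q^N(E)$ and $N_Q^D(E)$ count the eigenvalues of $(-\Delta_Q^N)^{\alpha/2}$ and $(-\Delta_Q^D)^{\alpha/2}$ below $E$. For $E\asymp\lambda$, counting lattice points shows that both are
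\begin{equation}\label{lat}
C_d|Q|E^{d/\alpha}+O\big((\mu\ell)^{d-1}\big)=C_d|Q|E^{d/\alpha}+O\Big(\mu^d\int_Q\eps\Big).
\end{equation}
By \eqref{kappa}, \eqref{br} and the min--max principle,
\begin{equation}\label{low}
N(\lambda)\ge\sum_QN_Q^D\big(\lambda+\inf_Q\kappa\big).
\end{equation}

\subsection{The boundary layer}
Choose functions $\phi_1,\phi_2$ of $\mu\delta(x)$, with Lipschitz constants $O(\mu)$ and $\phi_1^2+\phi_2^2=1$. We require that $\phi_2=0$ for $\delta\le K/\mu$ and $\phi_1=0$ for $\delta\ge2K/\mu$. We have the identity
\begin{multline*}
\sum_j\big(\phi_j(x)u(x)-\phi_j(y)u(y)\big)^2\\
=(u(x)-u(y))^2+u(x)u(y)\sum_j(\phi_j(x)-\phi_j(y))^2 .
\end{multline*}
It implies
$$
\E(u)\ge\sum_j\Big(\E(\phi_ju)-\int_\Omega w(\phi_ju)^2\Big),\qquad w(x)=\frac c2\sum_j\int_\Omega\frac{(\phi_j(x)-\phi_j(y))^2}{|x-y|^{d+\alpha}}dy.
$$
The Lipschitz bound gives $w\lesssim\lambda$. If $\delta(x)\ge4K/\mu$, only points $y$ in the layer $\{\delta<2K/\mu\}$ contribute, and summing over dyadic annuli around $x$ gives $w\lesssim\mu^{-1}\delta^{-1-\alpha}$. So $w\lesssim\lambda\eps$ on $\Omega'$.

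The map $u\mapsto(\phi_1u,\phi_2u)$ is an isometry. Therefore $N(\lambda)\le N_1+N_2$, where $N_1$ and $N_2$ are the maximal dimensions of subspaces on which $\E(v)-\int wv^2<\lambda\|v\|^2$ for $v\ne0$, with $v$ supported in the layer and in $\Omega'$, respectively.

For $v$ in a subspace of the first kind, \eqref{ext} gives $\langle Av,v\rangle\lesssim\lambda\|v\|^2$. The layer is covered by $O(\mu^{d-1})$ grid cubes of side $1/\mu$. The lower bound in \eqref{br} holds for these cubes as well, and each contributes $O(1)$ eigenvalues. Thus $N_1\lesssim\mu^{d-1}$. Applying \eqref{kappa} and \eqref{br} to $N_2$, we obtain
\begin{equation}\label{up}
N(\lambda)\le\sum_QN_Q^N\big(\lambda+\sup_Q(\kappa+w)\big)+O(\mu^{d-1}).
\end{equation}

\subsection{Summation}
By \eqref{cube} and \eqref{lat}, the bounds \eqref{low} and \eqref{up} give
$$
N(\lambda)=C_d\int_{\Omega'}(\lambda+\kappa)^{d/\alpha}+O\Big(\mu^d\int_{\Omega'}\eps+\mu^{d-1}\Big).
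$$
On $\Omega'$ we have $\mu\delta\gtrsim1$, so $\eps\lesssim(\mu\delta)^{-\rho}$ and
$$
(\lambda+\kappa)^{d/\alpha}=\mu^d+\frac d\alpha\mu^{d-\alpha}\kappa+O\big(\mu^d(\mu\delta)^{-\rho}\big).
$$
On $\Omega\setminus\Omega'$ we have $\mu\delta\lesssim1$, so $\mu^d+\mu^{d-\alpha}\kappa\lesssim\mu^d(\mu\delta)^{-\rho}$. Integration gives the formula for $N(\lambda)$. Since $\rho\le2\alpha$, it can be rewritten as
$$
N(\lambda)=C_d|\Omega|\Big(\lambda+\frac{P_\alpha(\Omega)}{|\Omega|}\Big)^{d/\alpha}\big(1+O(\mu^{-\rho})\big),
$$
and inversion gives the formula for $\lambda_n$. \qed

\end{document}
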